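\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Op}{Op}

\title{Validity of Reduced Boundary Conditions for Linear and Nonlinear Hyperbolic Relaxation Systems with Characteristic Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We justify the zero relaxation limit in a half-space under the structural stability condition and the Generalized Kreiss Condition (GKC). The main result concerns general one-dimensional quasilinear systems with nonlinear boundary conditions, which need not be dissipative. The boundary is non-characteristic or characteristic of type I. For small amplitudes, we prove that the solution exists as long as that of the reduced problem and differs from the boundary-layer approximation by $O(\eps)$ in $L^2$ and by $O(\eps^{2/3})$ in $L^\infty$. The first rate is optimal. The key tool is a uniform estimate with variable coefficients, obtained by splitting the solution with causal projections. For multi-dimensional linear systems, we derive and justify the reduced boundary condition for all types of characteristic boundaries and all $L^2$ data, without the Onsager relation and the Shizuta--Kawashima-like condition assumed in earlier work.
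\end{abstract}

\noindent\textbf{Keywords:} hyperbolic relaxation systems, characteristic boundaries, generalized Kreiss condition, nonlinear boundary-layers, error estimate

\medskip
\noindent\textbf{AMS subject classification:} 35L50, 35L60, 35B25

\section{Introduction}

We study first-order systems with a stiff source,
\begin{equation}\label{sys}
U_t+\sum_{j=1}^dF_j(U)_{x_j}=\frac{Q(U)}{\eps},
\end{equation}
in the half-space $x_1>0$. The unknown $U$ takes values in an open subset of $\R^n$, the functions $F_j$ and $Q$ are smooth, and $\eps>0$ is the relaxation time. We write $A_j$ for the Jacobian of $F_j$. Moment closures, discrete-velocity models and many other models of non-equilibrium flows have this form \cite{Y5}.

As $\eps\to0$, one expects $U$ to approach the manifold $\mathcal E=\{Q=0\}$ and to obey a smaller hyperbolic system, the equilibrium system. Yong \cite{Y1} proved this for Cauchy problems under his structural stability condition. In a half-space the equilibrium system usually admits fewer boundary conditions than \eqref{sys}. One must therefore identify the \emph{reduced boundary condition} and prove that the limit satisfies it.

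Yong \cite{Y2} introduced the Generalized Kreiss Condition (GKC) and derived the reduced condition when the boundary is non-characteristic for both systems. Zhou and Yong \cite{ZY1} treated, for $d=1$, boundaries of type I, which are characteristic for \eqref{sys} only. For linear systems with constant coefficients they proved an $L^2$ error estimate of order $\eps^{1/2}$. For nonlinear systems they constructed the boundary-layers and the reduced condition, without comparing them with the exact solution. They then extended the linear theory to several dimensions, for boundaries that are characteristic for the equilibrium system only \cite{ZY2} or for both systems \cite{ZY3}. The last paper contains the most general result known to us. It assumes the Onsager relation
\begin{equation}\label{onsager}
A_0Q_U=Q_U^*A_0\quad\text{on }\mathcal E,
\end{equation}
where $A_0$ is the symmetrizer, and the Shizuta--Kawashima-like condition
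\begin{equation}\label{SK}
\ker A_1\cap\ker Q_U=\{0\}.
\end{equation}

These works leave two questions:
\begin{enumerate}
\item[(I)] Does the GKC imply convergence for nonlinear systems?
\item[(II)] Are \eqref{onsager} and \eqref{SK} needed in the linear theory?
\end{enumerate}
The first is the harder one. The GKC gives no sign to the energy flux through the boundary. It has been exploited through the Laplace transform, which requires constant coefficients, whereas the linearization at a boundary-layer has coefficients with gradients of order $1/\eps$.

Our main result, Theorem \ref{thmNL}, answers (I) affirmatively for $d=1$, both for type I and for non-characteristic boundaries. We prove existence on a time interval independent of $\eps$, an $L^2$ error estimate of the optimal order $\eps$, and a uniform error estimate up to the boundary. The key is Lemma \ref{lemKey}. There we split a solution into incoming and outgoing parts by operators with memory of length $O(\eps)$. Each part solves the same system up to harmless terms and has an energy flux of definite sign. Theorems \ref{thmRBC} and \ref{thmLin} answer (II): in any dimension both conditions can be dropped, and convergence holds for all $L^2$ data.

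Throughout, we assume the structural stability condition, the GKC, and the usual requirement \cite{MO} that the boundary condition ignore the modes of zero speed. The nonlinear theorem concerns solutions of small amplitude, whose derivatives may be large, with $H^2$ data compatible to first order at the corner. It does not cover nonlinear problems with $d>1$ or with a boundary that is characteristic for the equilibrium system.

The earlier nonlinear convergence results that we know concern particular models, such as the Jin--Xin model \cite{WX,XX2} and the Kerr--Debye model \cite{CH}. Several of our tools have precedents. The decomposition in Lemma \ref{lemUnif} comes from \cite{GKO,ZY1}, and Lemma \ref{lemZ} adapts a computation in \cite{ZY2}. Replacing a true layer by an artificial corrector is a device from vanishing viscosity problems \cite{BR,Kato}. The separate treatment of incoming and outgoing modes goes back to Kreiss \cite{Kr}, and M\'etivier and Zumbrun \cite{MZ} used the Friedrichs symmetrizer on such groups of modes. That small layers inherit stability from the constant state is known for viscous systems \cite{GMWZ}.

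Section \ref{secLin} treats linear problems and Section \ref{secNL} nonlinear ones. Two technical lemmas are proved in the Appendix. We write $\re G=(G+G^*)/2$ for a matrix $G$, and $\|\cdot\|$ for the $L^2$ norm in space.

We close by recalling the structural stability condition \cite{Y1}:
\begin{enumerate}
\item[(i)] On $\mathcal E$ one has $PQ_U=\diag(0,S)P$ with invertible matrices $P(U)$ and $S(U)$ of orders $n$ and $r$.
\item[(ii)] There is a smooth symmetric matrix $A_0(U)>0$ such that every $A_0A_j$ is symmetric.
\item[(iii)] On $\mathcal E$ one has $A_0Q_U+Q_U^*A_0\le-P^*\diag(0,I_r)P$.
\end{enumerate}

\section{Linear Problems}\label{secLin}

\subsection{Assumptions}\label{ssLinAss}

After a linear change of unknowns (see \cite[Section 2]{ZY2}), a linear system satisfying (i)--(iii) reads
\begin{equation}\label{lin}
U_t+\sum_{j=1}^dA_jU_{x_j}=\frac{QU}{\eps},\qquad BU|_{x_1=0}=b,\qquad U|_{t=0}=U_0,
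\end{equation}
with real symmetric $A_j$, $Q=\diag(0,S)$ and $\re S<0$. The $r\times r$ matrix $S$ need not be symmetric. We set $\hat x=(x_2,\dots,x_d)$ and
\[
U=\begin{pmatrix}u\\v\end{pmatrix},\qquad A_1=\begin{pmatrix}A_{11}&A_{12}\\A_{12}^*&A_{22}\end{pmatrix},\qquad B=(B_u,B_v).
\]
Let $n^+(H)$ be the number of positive eigenvalues of a Hermitian matrix $H$, and put $n^+=n^+(A_1)$, $n_1^+=n^+(A_{11})$. We assume that $B$ is a real $n^+\times n$ matrix with
\begin{equation}\label{kerB}
\ker A_1\subset\ker B.
\end{equation}
Nothing else is assumed about the kernels of $A_1$ and $A_{11}$.

\subsection{Generalized Kreiss Condition}

\begin{lemma}\label{lemODE}
Let $H$ be Hermitian and $\re G>0$. The $L^2$ solutions of $H\phi'+G\phi=0$ on $(0,\infty)$ decay exponentially and form a space of dimension $n^+(H)$. Each nonzero one satisfies $\langle H\phi(0),\phi(0)\rangle>0$. There is no nonzero solution $e^{i\kappa x}\phi_0$ with $\kappa$ real.
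\end{lemma}

\begin{proof}
The compression of $G$ to $\ker H$ is invertible. Hence the component of $\phi$ in $\ker H$ is a linear function of the component $\phi_1$ in $\ran H$, and $\phi_1'=M\phi_1$ for some matrix $M$. The identity
\begin{equation}\label{flux}
\langle H\phi,\phi\rangle'=-2\langle(\re G)\phi,\phi\rangle
\end{equation}
excludes imaginary eigenvalues of $M$. Integrating it shows that $H$ is positive definite on the stable subspace of $M$ and negative definite on the unstable one. These subspaces are complementary in $\ran H$, which determines their dimensions.
\end{proof}

For $\re\xi>0$, $\omega\in\R^{d-1}$ and $\eta\ge0$, put $G(\xi,\omega,\eta)=\xi I+i\sum_{j\ge2}\omega_jA_j-\eta Q$.

\medskip
\noindent\textbf{Generalized Kreiss Condition.} There is $c>0$ such that, for all these parameters, every $L^2$ solution of $A_1\phi'+G(\xi,\omega,\eta)\phi=0$ on $(0,\infty)$ satisfies
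\[
|B\phi(0)|\ge c\,|A_1\phi(0)|.
\]

\begin{remark}
A bounded family of square matrices has bounded inverses exactly when its determinants stay away from zero. So this is the determinant condition of \cite{Y2,ZY3}. In the setting of \cite{ZY1} it is the modified GKC, since there $|\phi(0)|\le C|A_1\phi(0)|$ (the matrix $E$ in Subsection \ref{ssKey} is bounded). For $\eta=0$ it is the uniform Kreiss condition.
\end{remark}

\begin{lemma}\label{lemUnif}
Under the GKC the following hold, with $C$ independent of $\eps,\xi,\omega,T$.

{\rm(a)} If $\Psi\in L^2(0,\infty)$ solves $A_1\Psi'+G(\xi,\omega,1/\eps)\Psi=f+(0,h)$, then
\[
\re\xi\,\|\Psi\|^2+|A_1\Psi(0)|^2\le C\big(|B\Psi(0)|^2+\|f\|^2/\re\xi+\eps\|h\|^2\big).
\]

{\rm(b)} Let $U_0,b,h\in L^2$ and $f\in L^1(0,T;L^2)$. Problem \eqref{lin} with the additional source $f+(0,h)$ has a unique solution in $C([0,T];L^2)$, and
\[
\max_{[0,T]}\|U(t)\|\le C\big(\|U_0\|+\|b\|_{L^2}+\|f\|_{L^1L^2}+\eps^{1/2}\|h\|_{L^2}\big).
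\]
\end{lemma}

\begin{proof}
(a) Let $\Psi_1$ be the $L^2$ solution of the same equation whose component in the positive eigenspace of $A_1$ vanishes at $0$. To obtain it, solve on the whole line by the Fourier transform and correct the boundary value by Lemma \ref{lemODE}. The energy identity and $\re S<0$ give the estimate for $\Psi_1$ without the boundary term on the right. The difference $\Psi-\Psi_1$ solves the homogeneous equation and is controlled by the GKC, \eqref{kerB} and \eqref{flux}.

(b) Let $U^{(1)}$ solve the problem with the given sources and initial value and with the strictly dissipative boundary condition just used \cite{LP,Ra}. The energy identity bounds $\max\|U^{(1)}(t)\|$ and the $L^2$ norm of $A_1U^{(1)}|_{x_1=0}$ as required. It remains to solve the homogeneous system with zero initial value and boundary data $\tilde b=b-BU^{(1)}|_{x_1=0}$, extended by zero for $t>T$. By Lemma \ref{lemODE} and the GKC, the Fourier--Laplace transformed problem has a unique $L^2$ solution. It is holomorphic in $\xi$ and obeys (a). The Paley--Wiener theorem gives a solution $U^{(2)}$, vanishing for $t<0$, with $\|A_1U^{(2)}|_{x_1=0}\|_{L^2}\le C\|\tilde b\|_{L^2}$. The energy identity, applied to mollifications in $(\hat x,t)$, then gives its continuity in $t$ and the bound for $\|U^{(2)}(t)\|$. For uniqueness, cut off in time a solution with zero data, apply (a) to its transform, and let $\re\xi\to\infty$.
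\end{proof}

\subsection{Reduced Boundary Condition}

We first collect the boundary values that layers can produce.

\begin{lemma}\label{lemZ}
There is a finite-dimensional space $\mathcal M$ of real, exponentially decaying solutions of $A_1\phi'=Q\phi$ such that
\[
\cZ=\{(\alpha,0)+\phi(0):\ \alpha\in\ker A_{11},\ \phi\in\mathcal M\}
\]
satisfies $A_1\cZ\subset\{0\}\times\R^r$ and $\dim A_1\cZ=n^+-n_1^+$.
\end{lemma}

\begin{proof}
Let $L$ be the restriction of $A_{12}^*$ to $\ker A_{11}$, let $k$ be its rank, and put $X=(\ran L)^\perp\subset\R^r$. With $\dagger$ denoting the Moore--Penrose inverse, set $\tilde A=A_{22}-A_{12}^*A_{11}^\dagger A_{12}$. Let $H$ and $S_X$ be the compressions of $\tilde A$ and $S$ to $X$. Block elimination shows that $A_1$ is congruent to the direct sum of the invertible part of $A_{11}$, the matrix $\left(\begin{smallmatrix}0&L^*\\L&0\end{smallmatrix}\right)$ on $\ker A_{11}\oplus\ran L$, and $H$. Hence
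\[
n^+=n_1^++k+n^+(H).
\]

By Lemma \ref{lemODE}, the decaying $X$-valued solutions of $H\nu'=S_X\nu$ form a space of dimension $n^+(H)$. For each of them $S\nu-\tilde A\nu'\in\ran L$. Define
\[
\phi=(\mu-A_{11}^\dagger A_{12}\nu,\ \nu),\qquad\mu(x)=-\int_x^\infty L^\dagger(S\nu-\tilde A\nu')\in\ker A_{11}.
\]
Since $L^*\nu=0$, we have $A_1\phi=(0,L\mu+\tilde A\nu)$, and so $A_1\phi'=Q\phi$. These functions form $\mathcal M$. Finally,
\[
A_1\big((\alpha,0)+\phi(0)\big)=\big(0,\ L(\alpha+\mu(0))+\tilde A\nu(0)\big).
\]
If this vanishes, then $H\nu(0)=0$. Thus $\phi=0$ by Lemma \ref{lemODE}, and $L\alpha=0$. Therefore $\dim A_1\cZ=k+n^+(H)$.
\end{proof}

Let $B_p$ be a matrix whose rows form an orthonormal basis of $(B\cZ)^\perp$, and let $A_{j11}$ be the upper left block of $A_j$. The reduced problem is
\begin{equation}\label{linred}
\bar u_t+\sum_{j=1}^dA_{j11}\bar u_{x_j}=0,\qquad B_pB_u\bar u|_{x_1=0}=B_pb,\qquad\bar u|_{t=0}=u_0.
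\end{equation}

\begin{theorem}\label{thmRBC}
Under the assumptions of Subsection \ref{ssLinAss} and the GKC, $B_p$ has $n_1^+$ rows, $\ker A_{11}\subset\ker B_pB_u$, and \eqref{linred} satisfies the uniform Kreiss condition.
\end{theorem}

\begin{proof}
Fix $(\xi,\omega)$ and an $L^2$ solution $\hat u$ of the transformed equilibrium system. Take $Z=(\alpha,0)+\phi(0)$ in the complexification of $\cZ$ and set
\[
\Psi(x)=(\hat u(x),0)+\phi(x/\eps)+e^{-x/\sqrt\eps}(\alpha,0).
\]
Because $A_1(\alpha,0)=(0,L\alpha)$ and $Q(\alpha,0)=0$, this function solves the equation in Lemma \ref{lemUnif}(a) with $\|f\|=O(\eps^{1/4})$ and $\|h\|=O(\eps^{-1/4})$. Letting $\eps\to0$ gives
\begin{equation}\label{limGKC}
|A_1((\hat u(0),0)+Z)|\le C\,|B_u\hat u(0)+BZ|,
\end{equation}
with $C$ independent of $(\xi,\omega)$. The case $\hat u=0$ and \eqref{kerB} show that $\dim B\cZ=\dim A_1\cZ$, so $B_p$ has $n_1^+$ rows. The second assertion holds because $\ker A_{11}\times\{0\}\subset\cZ$. Now choose $Z$ to minimize the right side of \eqref{limGKC}. The first $n-r$ components of $A_1Z$ vanish, so $|A_{11}\hat u(0)|\le C|B_pB_u\hat u(0)|$.
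\end{proof}

\subsection{Validity of the reduced boundary condition}

By Theorem \ref{thmRBC} and Lemma \ref{lemUnif}(b) with $r=0$, problem \eqref{linred} is well-posed in $L^2$. Let $\bar u$ be its solution and $U^\eps$ that of \eqref{lin}.

\begin{theorem}\label{thmLin}
Make the assumptions of Theorem \ref{thmRBC}.

{\rm(a)} For all $U_0=(u_0,v_0)\in L^2$ and $b\in L^2$,
\[
\lim_{\eps\to0}\ \max_{[0,T]}\|U^\eps(t)-(\bar u(t),e^{tS/\eps}v_0)\|=0.
\]

{\rm(b)} Suppose that $v_0=0$, that $\bar u$ is $H^1$ in $(x,t)$, and that $b-B_u\bar u|_{x_1=0}$ is $H^1$ in $(\hat x,t)$ and vanishes at $t=0$. Then the above error is $O(\eps^{1/4})$. It is $O(\eps^{1/2})$ if $A_{12}^*$ vanishes on $\ker A_{11}$.
\end{theorem}

\begin{proof}
(b) By \eqref{linred}, the function $b-B_u\bar u|_{x_1=0}$ takes values in $B\cZ$. Write it as $B((\alpha,0)+\phi(0))$, where $\alpha\in\ker A_{11}$ and $\phi\in\mathcal M$ depend linearly on its value. Then
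\[
U_\eps=(\bar u,0)+\phi(x_1/\eps)+e^{-x_1/\sqrt\eps}(\alpha,0)
\]
has the same initial and boundary data as $U^\eps$. Its residual has the form $f+(0,h)$. The first term of $U_\eps$ contributes $O(1)$ to $\|h\|_{L^2}$. The second contributes $O(\eps^{1/2})$ to $\|f\|_{L^2}$. The third contributes $O(\eps^{1/4})$ to $\|f\|_{L^2}$ and $O(\eps^{-1/4})$ to $\|h\|_{L^2}$. The last two terms themselves have norms $O(\eps^{1/2})$ and $O(\eps^{1/4})$ in $C([0,T];L^2)$. Lemma \ref{lemUnif}(b) gives the first claim. If $L=0$, then $B(\alpha,0)=0$ by \eqref{kerB}, and we may take $\alpha=0$.

(a) By the uniform bound of Lemma \ref{lemUnif}(b), we may assume $U_0\in C_c^\infty(\{x_1>0\})$ and $b\in C_c^\infty(\{t>0\})$. The function $(0,e^{tS/\eps}v_0)$ vanishes on the boundary and has a residual $O(\eps)$ in $L^1L^2$. By linearity we may thus assume $v_0=0$. All $(\hat x,t)$-derivatives of $\bar u$ solve \eqref{linred} with data of the same kind, so they lie in $L^2$. By the equation, so do those of $A_{11}\bar u_{x_1}$. The component of $\bar u_{x_1}$ in $\ker A_{11}$ solves a symmetric hyperbolic system in $(\hat x,t)$ whose source consists of such derivatives, so it has the same regularity. Hence (b) applies.
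\end{proof}

\begin{remark}
For $d=1$ and invertible $A_{11}$, part {\rm(b)} contains \cite[Theorem 2.6]{ZY1}. In general $\eps^{1/4}$ is the $L^2$ size of a layer of width $\sqrt\eps$. Its profile is computed in \cite{ZY2,ZY3} under \eqref{onsager} and \eqref{SK}. Our proof neither needs nor yields that profile.
\end{remark}

\section{One-dimensional nonlinear problems}\label{secNL}

\subsection{Assumptions}

We now consider, for $x>0$,
\begin{equation}\label{NL}
U_t+F(U)_x=Q(U)/\eps,\qquad B(U(0,t),b(t))=0,\qquad U(x,0)=U_0(x).
\end{equation}
Here $U=(u,v)\in\R^{n-r}\times\R^r$, $F=(f,g)$ and $Q=(0,q)$. The functions $F,Q,B$ are smooth near a state $U_*$ and $b=0$, with $Q(U_*)=0$ and $B(U_*,0)=0$. The map $B$ has $n^+$ components, where $n^+$ counts the positive eigenvalues of $F_U(U_*)$. The choice $b(t)=t$ gives the boundary condition of \cite{ZY1}.

\begin{assumption}\label{aspNL}\
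\begin{enumerate}
\item[\rm(I)] The structural stability condition holds and $q_v(U_*)$ is invertible, so that $\mathcal E=\{v=h(u)\}$ near $U_*$.
\item[\rm(II)] The matrix $f_u+f_vh_u$ is invertible at $U_*$. The kernel of $F_U(U)$ has constant dimension $n^o\ge0$ and is contained in $\ker B_U(U,b)$.
\item[\rm(III)] The linearization of \eqref{NL} at $(U_*,0)$ satisfies the GKC.
\end{enumerate}
\end{assumption}

We choose coordinates that flatten both $\mathcal E$ and the level sets of $F$. Put $p=f(U)-f(U_*)$. By (II), $p$ is a coordinate on $\mathcal E$. By the constant rank theorem we can add $r-n^o$ components $s$ of $g$ such that $F$ is a function of $(p,s)$, and then $n^o$ further functions $y$ to obtain local coordinates. Subtracting functions of $p$ from $s$ and $y$, we make them vanish on $\mathcal E$. We write
\[
U=\Theta(Y),\qquad Y=(p,s,y),\qquad w=(p,s),\qquad z=(s,y).
\]
Then $\Theta(0)=U_*$ and $\mathcal E=\{z=0\}$. Moreover $q(\Theta(Y))=\mathcal S(Y)z$ with $\mathcal S$ invertible, and $B(\Theta(Y),b)=\beta(w,b)$ by (II). Multiplication by $\Theta_Y^*A_0$ turns \eqref{NL} into
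\begin{equation}\label{sym}
\cA_0(Y)Y_t+\cA_1(Y)Y_x=\frac1\eps\cQ(Y)z,\qquad\beta(w(0,t),b(t))=0.
\end{equation}
Here $\cA_0$ is symmetric positive definite, and $\cA_1=\diag(\hat A,0)$ in the partition $(w,y)$, with $\hat A$ symmetric and invertible. We set $\hat B=\beta_w(0,0)$. Subscripts such as $yy$ denote blocks of a matrix, and superscripts denote components of a vector.

At $z=0$ the matrix $D(p):=(0,\cQ(p,0))$ equals $\Theta_Y^*A_0Q_U\Theta_Y$. By (iii), its real part is negative semidefinite of rank at least $r$. Its $pp$ block vanishes, so
\[
D(p)=\diag(0,S(p)),\qquad\re S(p)<0,
\]
in the partition $(p,z)$. Hence at $z=0$ the first $n-r$ rows of $\Theta_Y^*A_0$ annihilate $\{0\}\times\R^r$. The derivatives of $F(\Theta(Y))$ in $s$ lie in this subspace. Therefore $\hat A=\diag(\hat A_{pp},\hat A_{ss})$ at $z=0$, and the equilibrium system is
\begin{equation}\label{equil}
(\cA_0)_{pp}(\bar p,0)\,\bar p_t+\hat A_{pp}(\bar p,0)\,\bar p_x=0.
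\end{equation}

We also need a form solved for the $x$-derivatives. The first $n-r$ equations of \eqref{NL} say $p_x=-u_t$. The last $r$ rows of \eqref{sym} can be solved for $(s_x,y/\eps)$, since their coefficient matrix at $Y=0$ is $\left(\begin{smallmatrix}\hat A_{ss}&-S_{sy}\\0&-S_{yy}\end{smallmatrix}\right)$. Near $Y=0$ the system is thus equivalent to
\begin{equation}\label{lat}
p_x=a_1(Y)Y_t,\qquad s_x=\frac1\eps\Lambda(Y)s+a_2(Y)Y_t,\qquad y=\Gamma(Y)s+\eps a_3(Y)Y_t,
\end{equation}
with smooth coefficients. Here $\Lambda(0)=\hat A_{ss}^{-1}\tilde S$, where $\tilde S=S_{ss}-S_{sy}S_{yy}^{-1}S_{ys}$ satisfies $\re\tilde S<0$. By Lemma \ref{lemODE}, $\Lambda(0)$ has no imaginary eigenvalue, and its stable subspace $V_s$ has dimension $n^+(\hat A_{ss})$. We fix $\sigma>0$ such that $|\re\lambda|>2\sigma$ for all its eigenvalues $\lambda$.

\subsection{Boundary-layers and the reduced boundary condition}

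We recall the construction of \cite{Y2,ZY1} in these coordinates. A layer is a function of $\xi=x/\eps$ that solves \eqref{lat} with $Y_t=0$. Thus $p$ is constant, the last equation determines $y$ as a function of $(p,s)$, and $s'=\Lambda(Y)s$. For small $p$ and small $\alpha\in V_s$, the stable manifold theorem \cite{Co} gives layers $(p,\tilde z)$, where $\tilde z=(\tilde s,\tilde y)(\xi;p,\alpha)$ is smooth, $\partial_\alpha\tilde s(0;0,0)$ is the inclusion of $V_s$, and
\begin{equation}\label{layer}
|\tilde z|+|\partial_\xi\tilde z|\le C|\alpha|e^{-2\sigma\xi},\qquad|\partial_{(p,\alpha)}\tilde z|\le Ce^{-2\sigma\xi}.
\end{equation}

Write $p=p^++p^-$ according to the sums $V_p^\pm$ of the positive and negative eigenspaces of $(\cA_0)_{pp}^{-1}\hat A_{pp}$ at $Y=0$. Inequality \eqref{limGKC} for the linearized problem says that $\hat B$ is injective on $V_p^+\times V_s$, a space of dimension $n^+$. By the implicit function theorem, the equation $\beta(p,\tilde s(0;p,\alpha),b)=0$ is locally equivalent to
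\begin{equation}\label{rbc}
p^+=\psi_1(p^-,b),\qquad\alpha=\psi_2(p^-,b).
\end{equation}
The first relation is the reduced boundary condition. Together with \eqref{equil} and the initial value $p_0=f(U_0)-f(U_*)$, it forms the \emph{reduced problem}. Given its solution $\bar p$, the second relation defines $\alpha(t)$, and the approximate solution is
\begin{equation}\label{approx}
U_\eps=\Theta(Y_\eps),\qquad Y_\eps(x,t)=\big(\bar p(x,t),\ \tilde z(x/\eps;\bar p(0,t),\alpha(t))\big).
\end{equation}
For Lipschitz $\bar p$, it differs from the additive Ansatz of \cite{ZY1} by $O(\eps e^{-\sigma x/\eps})$. Either may be used below.

\subsection{Validity of the reduced boundary condition}

Let $U_0-U_*\in H^2(0,\infty)$, $b\in H^2(0,T)$ and $U_1=-F(U_0)_x$. As in \cite{ZY1} we assume
\begin{equation}\label{comp0}
Q(U_0)\equiv0,\qquad B(U_0(0),b(0))=0.
\end{equation}
We also require the first-order versions of these relations at the corner:
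\begin{equation}\label{comp1}
Q_UU_1=0,\qquad B_UU_1+B_bb'=0\qquad\text{at }(x,t)=(0,0).
\end{equation}
They hold, for instance, if $U_0'(0)=0$ and $b'(0)=0$. Put
\[
\cX(T)=\bigcap_{j=0}^2C^j\big([0,T];H^{2-j}(0,\infty)\big).
\]

\begin{theorem}\label{thmNL}
Under Assumption \ref{aspNL} there is $\delta_0>0$, depending only on $F,Q,B,U_*$, with the following property. Let $T>0$ and let the data satisfy \eqref{comp0} and \eqref{comp1}. Suppose that the reduced problem has a solution $\bar p\in\cX(T)$ and that $|\bar p|,|b|\le\delta_0$. Then, for all sufficiently small $\eps$, problem \eqref{NL} has a unique solution $U^\eps\in U_*+\cX(T)$, and
\begin{gather}
\max_{t\in[0,T]}\|(U^\eps-U_\eps)(\cdot,t)\|+\sup_{x\ge0}\|(U^\eps-U_\eps)(x,\cdot)\|_{L^2(0,T)}\le C_*\eps,\label{errL2}\\
\sup_{x\ge0,\ 0\le t\le T}|U^\eps-U_\eps|\le C_*\eps^{2/3},\label{errInf}
\end{gather}
with $C_*$ independent of $\eps$.
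\end{theorem}

The proof rests on two lemmas. The first is of a classical kind and is proved in Appendix \ref{appLoc}.

\begin{lemma}\label{lemLoc}
There is $\delta_1>0$ such that the following holds for each fixed $\eps$. Let $Y_0\in H^2$ and $b\in H^2(0,T)$ be bounded by $\delta_1$ and compatible to first order with the boundary condition. Then \eqref{sym} has a unique solution $Y\in\cX(T_1)$ with initial value $Y_0$ for some $T_1>0$, and $w(0,\cdot)\in H^2(0,T_1)$. It can be continued within $[0,T]$ as long as $|Y|\le\delta_1$ and $|Y_t|+|Y_x|$ stays bounded.
\end{lemma}

For the second, let $\rho(x)=\eps^{-1}e^{-\sigma x/\eps}$, and let $Y=(p,z)$ be any Lipschitz function on $[0,\infty)\times[0,T]$ with
\begin{equation}\label{coef}
|Y|\le\delta,\qquad|Y_t|\le K,\qquad|Y_x|\le K+\delta\rho,
\end{equation}
where $K\ge1$. Define
\[
\cL W=\cA_0(Y)W_t+\cA_1(Y)W_x-\eps^{-1}D(p)W.
\]
For $\gamma\ge1$, let $|\cdot|_\gamma$ and $\|\cdot\|_\gamma$ be the $L^2$ norms in $t$ and in $(x,t)$ after multiplication by $e^{-\gamma t}$. Set
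\begin{align*}
\cN(W)&=\sup_te^{-\gamma t}\|W(t)\|+\gamma^{1/2}\|W\|_\gamma+\eps^{-1/2}\|W^z\|_\gamma+\sup_x|W^w(x,\cdot)|_\gamma,\\
[\phi]&=\inf\Big\{\int_0^Te^{-\gamma t}\|\phi_1(t)\|\,dt+\gamma^{-1/2}\|\phi_2\|_\gamma+\|\rho^{-1/2}\phi_3\|_\gamma\Big\},
\end{align*}
where the infimum is over all $\phi_i\ge0$ with $|\phi|\le\phi_1+\phi_2+\phi_3$. Since $\int\rho=1/\sigma$ and $\rho\le1/\eps$, we have
\begin{equation}\label{absorb}
\|\rho^{1/2}W\|_\gamma\le C\cN(W),\qquad[(K+\delta\rho)W]\le C(K/\gamma+\delta)\,\cN(W).
\end{equation}

\begin{lemma}\label{lemKey}
There are $\delta_2>0$ and $C$, depending only on $F,Q,B,U_*$, such that if \eqref{coef} holds with $\delta\le\delta_2$ and if $\gamma\ge CK$, then
\[
\cN(W)\le C\big(\|W(\cdot,0)\|+|\hat BW^w(0,\cdot)|_\gamma+[\cL W]\big)
\]
for all $W\in C([0,T];L^2)$ with $\cL W\in L^2$ and $W^w(0,\cdot)\in L^2$.
\end{lemma}

We first deduce the theorem from these lemmas.

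\begin{proof}[Proof of Theorem \ref{thmNL}]
Constants $C,c$ depend only on $F,Q,B,U_*$. Constants $C_0$ may also depend on the data, $\bar p$ and $T$, and constants $C_K$ on $K$ as well. None depends on $\eps$ or on the time $T_1$ below. We take $\delta$ small in terms of the constants $C$, and then $\delta_0$ so small that $|Y_\eps|,|\alpha|,|b|\le\delta/2$.

Let $Y$ be the solution from Lemma \ref{lemLoc}. Its initial values $Y_0=(p_0,0)$ and $Y_1=(p_1,z_1):=Y_t(\cdot,0)\in H^1$ do not depend on $\eps$. By \eqref{comp0}, \eqref{rbc} and \eqref{comp1}, we have $\alpha(0)=0$ and $z_1(0)=0$. Suppose that
\begin{equation}\label{boot}
|Y|\le\delta,\qquad|Y_t|\le K\qquad\text{for }0\le t\le T_1.
\end{equation}
Here $K\ge1+\sup|\nabla\bar p|+2\sup|Y_1|$ will be fixed in Step 4, $\nabla=(\partial_x,\partial_t)$, and $\eps K\le\delta$. We shall improve both bounds in \eqref{boot}. All norms in time are taken over $[0,T_1]$.

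\textbf{Step 1: Pointwise bounds.} Put
\[
(\kappa*\psi)(x)=\int_0^\infty\eps^{-1}e^{-2\sigma|x-x'|/\eps}|\psi(x')|\,dx',
\]
and note that $\kappa*\rho\le C\rho$. An exponential dichotomy persists under uniformly small perturbations, with an arbitrarily small loss in the exponent \cite[Lecture 4]{Cop}. Hence every bounded solution of $\phi_x=\eps^{-1}\Lambda(Y)\phi+\psi$ satisfies
\begin{equation}\label{dich}
|\phi|/\eps\le C\big(\rho\,|\phi(0)|+\kappa*\psi\big).
\end{equation}
Applying this to $s$ in \eqref{lat} gives
\begin{equation}\label{point}
|z|/\eps+|w_x|\le C(K+\delta\rho).
\end{equation}

The last $n^o$ rows of \eqref{sym} have the form $y_t-e(Y)w_t=\eps^{-1}d(Y)z$. The coefficient of $y$ in $d(0)z$ is the stable matrix $d_*=(\cA_0)_{yy}^{-1}S_{yy}$. For $\partial=\partial_x$ or $\partial_t$, the function $\theta=\partial y-e\,\partial w$ satisfies
\begin{align*}
\theta_t&=\eps^{-1}\partial\big(d(Y)z\big)+(\partial e)w_t-e_t\,\partial w\\
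&=\eps^{-1}\Big(d_*\theta+O\big(|\partial w|+(\delta+\eps K)|\theta|\big)\Big).
\end{align*}
Duhamel's formula gives, for each $x$,
\begin{equation}\label{ybound}
\sup_t|\partial Y(x,t)|\le C\Big(|\partial Y(x,0)|+\sup_t|\partial w(x,t)|\Big).
\end{equation}
So \eqref{coef} holds with $CK$ and $C\delta$ in place of $K$ and $\delta$, and Lemma \ref{lemKey} applies.

\textbf{Step 2: The error.} By \eqref{equil} there is a unique $\bar z$ such that
\begin{equation}\label{zbar}
\cA_0(\bar p,0)\binom{\bar p_t}{0}+\cA_1(\bar p,0)\binom{\bar p_x}{0}=\cQ(\bar p,0)\bar z.
\end{equation}
It satisfies $|\bar z|\le C|\nabla\bar p|$ and $|\nabla\bar z|\le C_0(|\nabla\bar p|+|\nabla^2\bar p|)$. Set $W=Y-Y_\eps-(0,\eps\bar z)$. With all coefficients evaluated at $Y$,
\begin{align*}
-\Big(\cA_0W_t+\cA_1W_x-\frac1\eps\cQ W^z\Big)
={}&\Big\{\cA_0\binom{\bar p_t}{0}+\cA_1\binom{\bar p_x}{0}-\cQ\bar z\Big\}
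+\frac1\eps\Big\{\cA_1\binom{0}{\partial_\xi\tilde z}-\cQ\tilde z\Big\}\\
&+\cA_0\binom{0}{\partial_t\tilde z+\eps\bar z_t}+\cA_1\binom{0}{\eps\bar z_x}.
\end{align*}
The first brace vanishes when $Y$ is replaced by $(\bar p,0)$, so it is at most $C|\nabla\bar p|(|W|+|\tilde z|+\eps|\bar z|)$. The second vanishes when $Y$ is replaced by $(\bar p(0,t),\tilde z)$, so it is at most $C\delta e^{-2\sigma x/\eps}(|W|+C_0x+C_0\eps)$. Also $|\partial_t\tilde z|\le C_0\eps\rho$ by \eqref{layer}, and $|\cQ(Y)W^z-D(p)W|\le C|z||W|$. With \eqref{point} we obtain
\[
|\cL W|\le C(K+\delta\rho)|W|+C_0\eps\big(\rho+|\nabla\bar p|+|\nabla^2\bar p|\big).
\]
Both $Y$ and $Y_\eps$ satisfy the boundary condition, so $|\hat BW^w|\le C\delta|W^w|+C_0\eps$ at $x=0$. Furthermore $\|W(\cdot,0)\|\le C_0\eps$ and $[\rho]\le C$. Lemma \ref{lemKey} and \eqref{absorb}, with $\gamma$ a large multiple of $K$, give
\begin{equation}\label{Werr}
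\cN(W)\le C_0\eps.
\end{equation}

\textbf{Step 3: The second time derivative.} There is an initial layer, in which $Y_{tt}$ has size $1/\eps$. To remove it, let $R=(\cA_0^{-1}\cQ)(Y_0)$. Its last $r$ rows form the matrix $R_z=(\cA_0^{-1})_{zz}S$, which is stable uniformly in $x$. Define
\[
J=\eps^{-1}R\,e^{tR_z/\eps}z_1,\qquad X=Y_{tt}-J.
\]
Then $\cA_0(Y_0)J_t=\eps^{-1}D(p_0)J$, $J(0,t)=0$ and $\int_0^\infty|J|\,dt\le C|z_1|$. Since $|Y-Y_0|\le Kt$ and $\rho\le C/x$,
\[
(1+\rho)|J|+|\cL J|\le C_K\,j,\qquad j:=\eps^{-1}e^{-ct/\eps}\big(|z_1|+|z_1'|+|z_1|/x\big).
\]
By Hardy's inequality and $z_1(0)=0$, we have $\int_0^\infty\|j(t)\|\,dt\le C_0$.

Differentiating \eqref{sym} once in $t$ at $t=0$, where $z=0$, shows $\|X(\cdot,0)\|\le C_0$. Differentiating the boundary condition twice gives
\[
|\hat BX^w|\le C\delta|X^w|+C_K(1+|b''|)\qquad\text{at }x=0.
\]
Now differentiate \eqref{sym} twice in $t$. Since $\cA_1Y_x$ involves only $w_x$, \eqref{point} gives
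\begin{equation}\label{LYtt}
|\cL Y_{tt}|\le C(K+\delta\rho)\big(|Y_{tt}|+K|Y_t|\big)+CK\big(|w_{xt}|+|z_t|/\eps\big).
\end{equation}
To bound the last term, put $\psi=|Y_{tt}|+(K+\delta\rho)|Y_t|$ and differentiate \eqref{lat} in $t$:
\[
p_{xt}=O(\psi),\qquad s_{xt}=\eps^{-1}\Lambda(Y)s_t+O(\psi),\qquad y_t=O(|s_t|+\eps\psi).
\]
Then \eqref{dich} for $s_t$ yields $|w_{xt}|+|z_t|/\eps\le C(K\rho+\psi+\kappa*\psi)$. We insert this in \eqref{LYtt} and use $\rho|Y_t|\le K\rho$ and $\kappa*\rho\le C\rho$. The result is
\[
|\cL X|\le C\delta\rho|X|+C_K(\rho+H+\kappa*H),\qquad H=|X|+|Y_t|+j.
\]
The operator $\kappa*$ is bounded on $L^2(0,\infty)$ uniformly in $\eps$. From $Y_t=Y_1+\int_0^t(J+X)$ we get $\|Y_t\|_\gamma\le C_0+\|X\|_\gamma$. Therefore
\[
[\cL X]\le(C\delta+C_K/\gamma)\,\cN(X)+C_K.
\]
For fixed $\eps$ we have $\cL X\in L^2$ and $X^w(0,\cdot)\in L^2$, so $\cN(X)$ is finite by Lemma \ref{lemKey}. With $\gamma$ large in terms of $C_K$, the same lemma gives $\cN(X)\le C_K$. In particular,
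\begin{equation}\label{holder}
|w_t(x,t)-w_t(x,t')|\le C_0+C_K|t-t'|^{1/2}.
\end{equation}

\textbf{Step 4: Conclusion.} Let $\phi=w-Y_\eps^w$. For each $x$ we have $\phi(x,0)=0$, $|\phi_t|\le C_K$, and $\|\phi(x,\cdot)\|_{L^2}\le C_K\eps$ by \eqref{Werr}. If $|\phi(x,t)|=m$, then $|\phi(x,\cdot)|\ge m/2$ on a subinterval of $[0,t]$ of length $m/(2C_K)$. Hence $m^3\le C_K\eps^2$.

Next subtract $\tilde y=\Gamma(\bar p(0,t),\tilde z)\tilde s$ from the last equation of \eqref{lat}. Since $x|\tilde s|\le C\eps$, we get $|y-\tilde y|\le C|\phi|+C\delta|y-\tilde y|+C_K\eps$. Thus
\begin{equation}\label{sup}
|Y-Y_\eps|\le C|\phi|+C_K\eps\le C_K\eps^{2/3}.
\end{equation}

Put $\tau=\eps^{1/3}$. For $t\le\tau$ use \eqref{holder} with $t'=0$. For $t>\tau$ average it over $t'\in[t-\tau,t]$. By \eqref{sup}, the mean of $w_t$ over this interval has modulus at most $\sup|\partial_tY_\eps|+C_K\eps^{2/3}/\tau$. In both cases
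\[
|w_t|\le C_0+C_K\eps^{1/6}.
\]
By \eqref{ybound} a bound of the same form holds for $|Y_t|$, and its constant $C_0$ does not depend on $K$. Fix $K\ge2(C_0+1)$. For small $\eps$ we then have $|Y_t|\le K/2$, and $|Y|\le3\delta/4$ by \eqref{sup}.

By continuity, \eqref{boot} holds on the whole interval of existence. Step 1 and Lemma \ref{lemLoc} show that this interval is $[0,T]$. Estimates \eqref{errL2} and \eqref{errInf} follow from \eqref{Werr} and \eqref{sup}.
\end{proof}

\begin{remark}
Estimate \eqref{Werr} also gives $z-\tilde z=\eps\bar z+O(\eps^{3/2})$ in $L^2((0,\infty)\times(0,T))$. So the order $\eps$ in \eqref{errL2} is attained whenever the function $\bar z$ in \eqref{zbar} is not identically zero.
\end{remark}

\begin{remark}
The hypothesis on $\bar p$ holds for some $T>0$ as soon as $\sup|p_0|$ and $|b(0)|$ are less than $\delta_0$. Indeed, since $z_1(0)=0$, the value of $\bar p_t(0,0)$ given by \eqref{equil} is $p_1(0)$. By \eqref{comp0} and \eqref{comp1}, $\beta(p_0(0)+tp_1(0),0,b(t))=o(t)$. So the reduced problem is compatible to first order, and the proof of Lemma \ref{lemLoc} applies to it. If $U_0(0)=U_*$ and $b(0)=0$, the smallness can always be arranged by cutting off $p_0$. The expansion of \cite{ZY1} near the corner is therefore justified for data of any size that satisfy \eqref{comp0} and \eqref{comp1}.
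\end{remark}

\subsection{The estimate with variable coefficients}\label{ssKey}

It remains to prove Lemma \ref{lemKey}. Freeze $Y$ and put $G(Y,\zeta)=\zeta\cA_0(Y)-D(p)$, where $\zeta$ stands for $\eps\partial_t$. For $\re\zeta\ge0$ we have $\re G_{yy}>0$. The equation $\cA_1W'+GW=0$ is then equivalent to $W^y=EW^w$ and $(W^w)'=MW^w$, where
\[
E=-G_{yy}^{-1}G_{yw},\qquad M=-\hat A^{-1}(G_{ww}+G_{wy}E).
\]
For $\re\zeta>0$, let $P_+$ and $P_-=I-P_+$ be the spectral projections of $M$ on its stable and unstable subspaces. They exist by Lemma \ref{lemODE}.

Let $\mathbb H=\{\re\zeta\ge0\}\cup\{\infty\}$. A \emph{symbol} is a smooth matrix function $a(Y,\zeta)$, holomorphic in $\zeta$, defined for small $Y$ and for $\zeta$ in a neighborhood of $\mathbb H$ in the Riemann sphere. For example, $E$ and $G_{wy}G_{yy}^{-1}$ are symbols. The next lemma is proved in Appendix \ref{appProj}.

\begin{lemma}\label{lemProj}
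The projections $P_\pm$ extend to symbols. There is $c>0$ such that $\pm\langle\hat A(0)\phi,\phi\rangle\ge c|\phi|^2$ for all $\zeta\in\mathbb H$ and $\phi\in\ran P_\pm(0,\zeta)$.
\end{lemma}

By Cauchy's formula, a symbol can be written for $\re\zeta\ge0$ as
\[
a(Y,\zeta)=a(Y,\infty)+\int_0^\infty e^{-\zeta\tau}k_a(Y,\tau)\,d\tau,\qquad k_a(Y,\tau)=\frac1{2\pi i}\oint e^{\zeta\tau}a(Y,\zeta)\,d\zeta.
\]
The contour lies in $\re\zeta<0$ and surrounds the singularities. Hence $k_a$ and its first derivatives are $O(e^{-2c\tau})$. Define
\begin{align*}
\Op(a)\phi(x,t)&=a(Y(x,t),\infty)\phi(x,t)+\frac1\eps\int_0^tk_a\Big(Y(x,t),\frac{t-\tau}\eps\Big)\phi(x,\tau)\,d\tau,\\
\Sigma\phi(x,t)&=|\phi(x,t)|+\frac1\eps\int_0^te^{-c(t-\tau)/\eps}|\phi(x,\tau)|\,d\tau.
\end{align*}
Let $\phi$ vanish at $t=0$ and let $m=m(Y)$ be smooth. Then $m\Op(a)=\Op(ma)$, and \eqref{coef} implies
\begin{gather}
|\Op(a)\phi|\le C\Sigma\phi,\qquad|\Op(a)\phi-\Op(a(0,\cdot))\phi|\le C\delta\,\Sigma\phi,\label{r1}\\
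|\partial\Op(a)\phi-\Op(a)\partial\phi|\le C(K+\delta\rho)\Sigma\phi\qquad(\partial=\partial_x,\partial_t),\label{r2}\\
\eps^{-1}|\Op(a)(m\phi)-\Op(am)\phi|+|\Op(a)(m\phi_t)-\Op(am)\phi_t|\le CK\Sigma\phi,\label{r3}\\
\eps\Op(a)\phi_t=\Op(\zeta a)\phi\qquad\text{if $\zeta a$ is also a symbol.}\label{r4}
\end{gather}
The first two lines follow from the kernel bounds. In \eqref{r3} both differences are integrals containing the factor $m(Y(x,\tau))-m(Y(x,t))=O(K(t-\tau))$. In the second we integrate by parts in $\tau$, and no boundary term appears. Identity \eqref{r4} involves only the value $Y(x,t)$, so it follows from the Laplace transform with $Y$ frozen.

\begin{proof}[Proof of Lemma \ref{lemKey}]
\textbf{Step 1: Reductions.} Put $N=\diag(\hat A^{-1},I)$. The coefficient of $\partial_x$ in $N\cL$ is the constant matrix $\diag(I,0)$. Mollify $W$ in $t$, using only later times and shortening $[0,T]$ slightly. By Friedrichs' lemma, $\cL W$, the initial value and the boundary value all converge in $L^2$. So we may assume that $W$ and $W_x^w$ are smooth in $t$ with values in $L^2$. Next, as $\theta\to0$, the function $V=e^{-t/\theta}W(\cdot,0)$ satisfies
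\[
\cN(V)+[\cL V]+|V^w(0,\cdot)|_\gamma\le C\|W(\cdot,0)\|+o(1).
\]
Subtracting it, we may assume $W(\cdot,0)=0$.

\textbf{Step 2: Splitting.} In the partition $(w,y)$, define the symbols
\[
\mathcal P_\pm=\begin{pmatrix}P_\pm&0\\EP_\pm&0\end{pmatrix},\qquad
\mathcal R_\pm=\begin{pmatrix}\hat AP_\pm&-\hat AP_\pm\hat A^{-1}G_{wy}G_{yy}^{-1}\\0&0\end{pmatrix}.
\]
Since $P_\pm$ commutes with $M$,
\[
\cA_1\mathcal P_\pm=\mathcal R_\pm N\cA_1=\diag(\hat AP_\pm,0),\qquad G\mathcal P_\pm=\mathcal R_\pm NG=\diag(-\hat AMP_\pm,0).
\]
Set $W_\pm=\Op(\mathcal P_\pm)W$. These functions depend only on $W^w$, lie in $H^1$, and vanish at $t=0$. By \eqref{r2}, \eqref{r3} and the first identity, $\cL W_\pm-\Op(\mathcal R_\pm)(N\cL W)$ equals
\[
\Op(\cA_0\mathcal P_\pm-\mathcal R_\pm N\cA_0)W_t-\eps^{-1}\Op(D\mathcal P_\pm-\mathcal R_\pm ND)W+O\big((K+\delta\rho)\Sigma W\big).
\]
The first two terms cancel by the second identity and \eqref{r4}. Thus
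\[
|\cL W_\pm|\le C\Phi,\qquad\Phi:=\Sigma\big(|\cL W|+(K+\delta\rho)|W|\big).
\]
Let $Z$ be any of $W,W_+,W_-$. Multiplying $\cL Z$ by $e^{-2\gamma t}Z$ gives
\begin{equation}\label{energy}
\begin{split}
\partial_t\big(e^{-2\gamma t}\langle\cA_0Z,Z\rangle\big)&+\partial_x\big(e^{-2\gamma t}\langle\hat AZ^w,Z^w\rangle\big)\\
&+ce^{-2\gamma t}\big(\gamma|Z|^2+\eps^{-1}|Z^z|^2\big)\le Ce^{-2\gamma t}\,\Phi\,\Sigma W.
\end{split}
\end{equation}
The operator $\Sigma$ commutes with weights depending on $x$. It is uniformly bounded on $L^k(0,T;L^2)$ with the weight $e^{-\gamma t}$, for $k=1,2,\infty$. Hence \eqref{absorb} gives
\begin{equation}\label{Ibound}
\mathcal I:=\iint e^{-2\gamma t}\,\Phi\,\Sigma W\,dx\,dt\le C\big([\cL W]+(K/\gamma+\delta)\cN(W)\big)\cN(W).
\end{equation}

\textbf{Step 3: The sign of the fluxes.} Put $\phi=W^w$ and $\phi_\pm=\Op(P_\pm(0,\cdot))\phi$, so that $\phi=\phi_++\phi_-$. Let $\mu=\sup_x|\phi(x,\cdot)|_\gamma$, which is finite. A bounded holomorphic function on $\re\zeta>0$ acts causally as a Laplace multiplier. Its operator norm for $|\cdot|_\gamma$ on $(0,T)$ is therefore at most its supremum.

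Choose constant coordinates in which $\langle\hat A(0)\phi,\phi\rangle=|\phi^I|^2-|\phi^{II}|^2$. By Lemma \ref{lemProj}, the $n^+$-dimensional space $\ran P_+(0,\zeta)$ is a graph $\phi^{II}=\Omega(\zeta)\phi^I$, with $\Omega$ holomorphic and $\sup|\Omega|<1$. Thus $|\phi_+^{II}|_\gamma\le\sup|\Omega|\,|\phi_+^I|_\gamma$. The same argument applies to $\phi_-$ with the roles reversed. Together with \eqref{r1}, this shows that the fluxes
\[
\mathcal F_\pm(x)=\pm\int_0^Te^{-2\gamma t}\langle\hat A(Y)W_\pm^w,W_\pm^w\rangle(x,t)\,dt
\]
satisfy
\begin{equation}\label{sign}
c|\phi_\pm(x,\cdot)|_\gamma^2-C\delta\mu^2\le\mathcal F_\pm(x)\le C|\phi_\pm(x,\cdot)|_\gamma^2+C\delta\mu^2.
\end{equation}
By the GKC, the restriction of $\hat B$ to $\ran P_+(0,\zeta)$ has a bounded holomorphic inverse. Hence
\begin{equation}\label{useGKC}
|\phi_+|_\gamma\le C|\hat B\phi_+|_\gamma\le C\big(|\hat B\phi|_\gamma+|\phi_-|_\gamma\big).
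\end{equation}

\textbf{Step 4: Conclusion.} Integrate \eqref{energy} for $W_-$ over $(x,\infty)\times(0,T)$, and for $W_+$ over $(0,x)\times(0,T)$. This gives
\[
\mathcal F_-(x)\le C\mathcal I,\qquad\mathcal F_+(x)\le\mathcal F_+(0)+C\mathcal I\qquad(x\ge0).
\]
By \eqref{sign}, the first inequality bounds $\phi_-$ at every $x$. Then \eqref{useGKC} bounds $\phi_+$ at $x=0$, and the second inequality bounds $\phi_+$ at every $x$. We arrive at
\[
\mu^2\le C\big(|\hat B\phi(0,\cdot)|_\gamma^2+\mathcal I+\delta\mu^2\big).
\]
Finally, \eqref{energy} for $W$, integrated over $(0,\infty)\times(0,t)$, gives $\cN(W)^2\le C(\mu^2+\mathcal I)$. For small $\delta$ and $K/\gamma$, the lemma follows from \eqref{Ibound}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lemProj}}\label{appProj}

Let $\zeta_0$ be a boundary point of $\mathbb H$. We construct near $(0,\zeta_0)$ a smooth projection, holomorphic in $\zeta$, that commutes with $M$ and equals $P_+$ at some points with $\re\zeta>0$ arbitrarily close to $(0,\zeta_0)$. It then equals $P_+$ at all nearby points with $\re\zeta>0$, because there no eigenvalue of $M$ meets the imaginary axis. By analytic continuation and compactness, these local extensions define a symbol. Again by compactness, it suffices to check definiteness at each $\zeta_0$, since for $\re\zeta>0$ it follows from \eqref{flux}. We do so for $P_+$; the argument for $P_-$ uses $x\le0$.

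\textbf{Case 1: $\zeta_0=\infty$.} The matrix $M/\zeta$ is holomorphic at $\infty$, with value $-\hat A^{-1}\cA'$. Here $\cA'>0$ is the Schur complement of $(\cA_0)_{yy}$ in $\cA_0$. This value has real nonzero eigenvalues. We take the Riesz projection of $M/\zeta$ for the eigenvalues near the negative ones. It equals $P_+$ for large real $\zeta$. At $(0,\infty)$ its range is spanned by $\cA'$-orthogonal eigenvectors of $\hat A^{-1}\cA'$ with positive eigenvalues, so $\hat A$ is positive definite on it.

\textbf{Case 2: $\zeta_0=0$.} We have $M(Y,0)=\hat A^{-1}\diag(0,\tilde S)$ and $M(0,0)=\diag(0,\Lambda(0))$. Let $\Pi(Y,\zeta)$ be the Riesz projection for the $n-r$ eigenvalues near zero. The kernel of $M(Y,0)$ has dimension $n-r$ for every small $Y$. Hence $M\Pi$ vanishes at $\zeta=0$, and $\tilde M=M\Pi/\zeta$ is smooth and holomorphic. At $(0,0)$,
\[
\tilde M=\Pi(\partial_\zeta M)\Pi=\diag\big(-\hat A_{pp}^{-1}(\cA_0)_{pp},\,0\big),
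\]
because $G_{py}$ and $G_{yp}$ vanish at $\zeta=0$. The first block has real nonzero eigenvalues. We add the Riesz projection of $\tilde M$ for the eigenvalues near the negative ones to that of $M$ for the eigenvalues near the stable ones of $\Lambda(0)$. The sum equals $P_+$ for small real $\zeta>0$. Its range at $(0,0)$ is $V_p^+\times V_s$. The matrix $\hat A(0)=\diag(\hat A_{pp},\hat A_{ss})$ is positive definite there, by the argument of Case 1 and by Lemma \ref{lemODE}.

\textbf{Case 3: $\zeta_0=i\tau$ with real $\tau\ne0$.} Take $Y=0$. We claim that no eigenvalue of $M(0,i\tau)$ is a limit of both stable and unstable eigenvalues from $\re\zeta>0$. Such an eigenvalue would be imaginary, say $i\kappa$. Suppose that $\re\zeta_k>0$, $\zeta_k\to i\tau$, $\lambda_k\to i\kappa$ and
\[
(\lambda_k\cA_1+\zeta_k\cA_0-D)W_k=0,\qquad|W_k|=1,\qquad W_k\to W.
\]
Pairing with $W_k$ and taking real parts gives $\re\lambda_k\,\langle\cA_1W_k,W_k\rangle<0$, and $W^z=0$ in the limit. Hence $DW=0$ and
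\[
\kappa\langle\cA_1W,W\rangle=-\tau\langle\cA_0W,W\rangle\ne0.
\]
So for large $k$ the sign of $\re\lambda_k$ is that of $\kappa\tau$, which proves the claim. The Riesz projection for the eigenvalues near the limits of the stable ones is the desired extension.

Its range $V$ at $(0,i\tau)$ is invariant under $M$, and $\hat A\ge0$ on $V$ by continuity. Let $V_0\subset V$ be the subspace on which this form vanishes. For $\phi_0\in V_0$, put $\phi=e^{xM}\phi_0$ and $W=(\phi,E\phi)$. The function $\langle\hat A\phi,\phi\rangle$ is nonnegative, vanishes at $x=0$, and has derivative $2\re\langle DW,W\rangle\le-c|W^z|^2$. So it vanishes for $x\ge0$, and $W^z=0$. Thus $V_0$ is invariant under $M$. If $V_0\ne\{0\}$, it contains an eigenvector. The corresponding $W$ satisfies $(\lambda\cA_1+i\tau\cA_0)W=0$ and $\langle\cA_1W,W\rangle=0$. This gives $\tau\langle\cA_0W,W\rangle=0$, a contradiction. \qed

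\subsection{Proof of Lemma \ref{lemLoc}}\label{appLoc}

We use the standard iteration. Of the GKC we need only the case $\eta=0$. Put $\mathcal K=N\cA_0$ and $\pi=\diag(I,0)$. For a Lipschitz function $Y$ with $|Y|\le2\delta_1$, consider
\begin{equation}\label{A1}
\mathcal K(Y)W_t+\pi W_x=\varphi,\qquad\hat BW^w(0,t)=\chi(t).
\end{equation}

\textbf{Step 1: $L^2$ solutions.} Let $\Pi_-(Y)$ be the spectral projection of $\cA_0^{-1}\cA_1$ for its negative eigenvalues. Then $\cA_0(I+\ell\Pi_-)$ is a symmetrizer for every $\ell>0$. Its flux $\langle\cA_1W,W\rangle+\ell\langle\cA_1\Pi_-W,\Pi_-W\rangle$ depends only on $W^w$. By the Kreiss condition it is at most $C|\hat BW^w|^2-c|W^w|^2$, if $\ell$ is large and $\delta_1$ small. So \eqref{A1} is a strictly dissipative symmetric problem with Lipschitz coefficients and a boundary matrix of constant rank. For $L^2$ data such a problem has a unique solution in $C([0,T_1];L^2)$ \cite{LP,Ra}, and
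\begin{equation}\label{A2}
\begin{split}
\|W(t)\|^2+\int_0^t|W^w(0,\cdot)|^2\le{}&C\|W(0)\|^2\\
&+C\int_0^t\big(|\chi|^2+\|\varphi\|^2+(1+m)\|W\|^2\big),
\end{split}
\end{equation}
where $m=\sup|\nabla Y|$.

\textbf{Step 2: $H^2$ solutions.} Write $\|W(t)\|_2^2=\sum_{k\le2}\|\nabla^kW(t)\|^2$ and
\[
\mathcal H_W(t)=\sup_{[0,t]}\|W\|_2^2+\|W^w(0,\cdot)\|_{H^2(0,t)}^2.
\]
Let $Y_1$ be the initial value of $Y_t$ determined by \eqref{sym}. Suppose that $\mathcal H_Y(T_1)<\infty$, $Y(\cdot,0)=Y_0$ and $Y_t(\cdot,0)=Y_1$. Take
\[
W(\cdot,0)=Y_0,\qquad\varphi=\eps^{-1}N\cQ(Y)z,\qquad\chi=\big(\hat Bw-\beta(w,b)\big)\big|_{x=0}.
\]
These data are compatible to first order, and $W_t(\cdot,0)=Y_1$. Since $\pi$ is constant, $W_t$ and $W_{tt}$ solve \eqref{A1} with boundary data $\chi'$ and $\chi''$ and with sources
\[
\varphi_t-\mathcal K_tW_t,\qquad\varphi_{tt}-2\mathcal K_tW_{tt}-\mathcal K_{tt}W_t.
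\]
If $\mathcal K$ is smooth in $t$, this is justified by solving these problems and integrating in $t$. In general we smooth $Y$ in $t$ inside $\mathcal K$, keeping its initial value, and pass to the limit with the bound \eqref{A3} below.

The remaining derivatives come from the equations, which read
\[
W_x^w=(\varphi-\mathcal KW_t)^w,\qquad W_t^y=e(Y)W_t^w+\tilde\varphi,\qquad\tilde\varphi=(\cA_0)_{yy}^{-1}\varphi^y.
\]
They express $W_{xt}^w$, $W_{xt}^y$ and $W_{xx}^w$, in this order, through $W_{tt}$ and lower-order terms. Finally,
\[
(W_{xx}^y-eW_{xx}^w)_t=e_{xx}W_t^w+2e_xW_{xt}^w-e_tW_{xx}^w+\tilde\varphi_{xx}.
\]
Thus $W\in\cX(T_1)$. We apply \eqref{A2} to $W,W_t,W_{tt}$, and bound the $L^2$ norms of the lower-order terms by integrating in $t$. Since $\|\chi\|_{H^2}\le C\delta_1\|w(0,\cdot)\|_{H^2}+C_m$, we obtain
\begin{equation}\label{A3}
\begin{split}
\mathcal H_W(t)\le{}&C\delta_1^2\,\mathcal H_Y(t)+C_m\big(1+\|Y_0\|_{H^2}^2\big)\\
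&+C_m\int_0^t\Big(\|W\|_2^2+\big(1+\|W_t\|_{L^\infty}^2\big)\|Y\|_2^2\Big).
\end{split}
\end{equation}
Here $C_m$ depends on $m,\eps,b,T$, but $C$ does not. We fix $\delta_1$ with $C\delta_1^2\le1/4$.

\textbf{Step 3: Fixed point and continuation.} Consider the set of all $Y$ with the initial values $Y_0,Y_1$ and with $\mathcal H_Y(T_1)\le R$. For large $R$ it is nonempty: solve the wave equation with extensions of $Y_0,Y_1$ to the line. If $T_1$ is small in terms of $R$, interpolation shows that its members satisfy $|Y|\le2\delta_1$ and $m\le\sup|\nabla Y(\cdot,0)|+1$. By \eqref{A3}, the bound $\|W_t\|_{L^\infty}\le C\|W\|_2$ and Gronwall's inequality, the map $Y\mapsto W$ preserves this set for large $R$ and small $T_1$.

The set is complete for the norm $\max_t\|Y(t)\|+\|w(0,\cdot)\|_{L^2}$. By \eqref{A2}, the map is a contraction in this norm when $\delta_1$ and $T_1$ are small. Its fixed point solves \eqref{sym} and lies in $\cX(T_1)$ by Step 2. The same difference estimate gives uniqueness.

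For fixed $\eps$ and $b$, the time $T_1$ depends only on $\|Y_0\|_{H^2}$. As long as $|Y|\le\delta_1$ and $m$ is bounded, \eqref{A3} with $W=Y$ and Gronwall's inequality bound $\|Y(t)\|_{H^2}$. The solution can therefore be continued. \qed

\end{document}
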